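# Convex Agreement in Euclidean Space with Optimal Communication and Resilience

Claude

*Autonomous unpublished manuscript*

**Abstract.** In convex agreement, each of $n$ parties holds a point of $\mathbb Q^d$ with $L$-bit coordinates, up to $t$ parties are Byzantine, and the honest parties must agree on a point in the convex hull of their inputs. For long inputs in a fixed dimension $d\ge 2$, the best known protocol sends $Ln^{1+o(1)}$ bits, uses hash functions, and has suboptimal resilience. We give a deterministic, error-free protocol that sends $O(nL)+\mathrm{poly}(n)$ bits in $O(t+1)$ rounds and tolerates $t<n/\max(3,d+1)$ faults. The leading term, the order of the number of rounds, and the resilience are all optimal. If $L$ is unknown, we obtain the same costs for $t<n/(d+2)$ and show that this threshold is necessary. The main tool determines the signs of polynomially many polynomials in the inputs at the cost of revealing a constant number of inputs.

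## 1 Introduction

Byzantine agreement lets $n$ parties settle on one value although $t$ of them misbehave. For long values its cost is understood: $\Theta(nL)$ bits are necessary and sufficient to agree on $L$ bits [FH06, LV11]. Its guarantee is weak, however. As soon as two honest inputs differ, any output is allowed.

Convex agreement, introduced by Vaidya and Garg [VG13], requires the output to lie in the convex hull of the honest inputs. Two settings illustrate the need for this condition.

**Sensor fusion.** Several devices measure the position of one object. Their readings differ slightly, and faulty devices should not be able to pull the common estimate away from the correct readings.

**Agreement under constraints.** Each party proposes a solution to a system of convex constraints, such as a division of a budget. Every point in the hull of the honest proposals is feasible. Agreeing on each coordinate separately does not preserve feasibility.

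The classical solution [VG13] broadcasts every input and then computes a point that lies deep inside the resulting set. It tolerates the optimal $t<n/\max(3,d+1)$ faults, but sends $\Omega(n^2L)$ bits. Ghinea, Liu-Zhang and Wattenhofer [GLW24] reduced this to $O(nL)$ for long inputs on the line, using hash functions and a search for a common prefix. Dufay, Ghinea and Paramonov [DGP26] recently treated higher dimensions through a hierarchy of committees. In $\mathbb R^d$ their protocol sends $Ln^{1+o(1)}$ bits. For any constant $\varepsilon>0$, it tolerates $t<n/(d+1+\varepsilon)$ faults if $L$ is known and $t<n/(d+2+\varepsilon)$ otherwise. This left open, already in the plane, whether convex agreement on long inputs is as cheap as ordinary agreement. At optimal resilience, no deterministic protocol with $o(n^2L)$ bits was known.

**Our Contributions:** We close both gaps for rational inputs in every fixed dimension. The table shows the communication for long inputs.

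| | Dimension | Bits | Resilience | Cryptography |
|---|---|---|---|---|
| [VG13] | any | $\Omega(n^2L)$ | $t<n/\max(3,d+1)$ | none |
| [GLW24] | $1$ | $O(nL)$ | $t<n/3$ | hashing |
| [DGP26] | fixed $d\ge2$ | $Ln^{1+o(1)}$ | $t<n/(d+1+\varepsilon)$ | hashing |
| Theorem 4.1 | fixed | $O(nL)$ | $t<n/\max(3,d+1)$ | none |

When $L$ is unknown, the exact threshold for deterministic error-free protocols is $t<n/(d+2)$ (Proposition 3.1 and Theorem 8.2). For $d\geq 2$ we also obtain $O(nL)$ bits and optimal resilience in asynchronous networks (Theorem 8.3).

The protocols rest on one fact (Theorem 4.2): with $O(nL)$ bits, all parties can learn the signs of polynomially many bounded-degree polynomials in the inputs. For example, they can learn the orientation of every simplex spanned by the inputs, although each party receives only $O(L)$ bits on average. The signs identify a constant number of inputs that determine a valid output, and only those inputs are revealed.

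The results have three limitations. The additive term is a polynomial in $n$ of degree $O(d^2)$, larger than the near-quadratic term of [DGP26], so the gain in communication concerns long inputs. The $O(t+1)$-round protocol uses exponential local computation; Section 9 gives a polynomial-time version with the same communication and polynomially many rounds. Finally, [DGP26] also treats abstract convexity spaces and arbitrary encodings, which we do not.

**Relation to Secure Computation:** General multiparty protocols with low overhead [DIK10] pay for every gate of a circuit. They do not give $O(nL)$, since no linear-size circuit is known even for one orientation test. We do borrow standard coding tools: packed sharing [FY92], consistency checks on bivariate polynomials [BGW88, BCG93], letting each party decode one symbol of a second code [DN07], and error-free equality tests on coded symbols [LV11]. List decoding has been used for agreement on long values in [AA25]. Shrinking a set of candidates that is counted by sign patterns is familiar from algebraic decision trees [Gri00]. The new step is to guess the magnitudes of all the polynomials and check every guess at once with one sum of squares.

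## 2 The Model

Parties $1,\dots,n$ communicate in synchronous rounds over authenticated point-to-point channels. There is no trusted setup. A computationally unbounded adversary sees all messages and adaptively corrupts up to $t$ parties. The others are *honest*.

Party $i$ holds a point $p_i=a_i/q_i\in\mathbb Q^d$, given as an integer vector $x_i=(q_i,a_i)\in\mathbb Z^{d+1}$ with $q_i>0$. Its *length* is the least $\ell$ such that all entries have absolute value below $2^\ell$. Unless stated otherwise, a bound $L$ on the honest lengths is public. A protocol solves *convex agreement* if all honest parties output the same point and this point lies in the convex hull of the honest inputs. It is *error-free* if this holds in every execution.

As usual, we count the bits sent by honest parties. The dimension is fixed, and constant factors may depend on it. In the synchronous protocols, a missing or malformed message is read as zero.

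For $t<n/3$, a party can *broadcast* a bit deterministically in $O(t+1)$ rounds with polynomial communication and computation [BGP92]. All honest parties obtain the same bit, which is the sender's bit if the sender is honest. Strings of a prescribed length are broadcast bit by bit in parallel.

## 3 Lower Bounds

Convex agreement implies Byzantine agreement. It therefore inherits the lower bounds of $\Omega(nL)$ bits [FH06] and $t+1$ rounds [FL82], as well as the requirement $n>3t$ [PSL80]. It also requires $n>(d+1)t$ [VG13]. We add a bound for inputs of unknown length.

**Proposition 3.1.** *Let $d+2\le n\le(d+2)t$. No deterministic error-free protocol solves convex agreement for inputs of arbitrary length with its bits and rounds bounded by a function of $n$ and the largest honest length.*

*Proof.* Split the parties into nonempty groups $G_0,\dots,G_d,G_*$ of size at most $t$. Give $G_i$ the vertex $v_i$ of the standard simplex. Give $G_*$ a rational interior point $p$, with barycentric coordinates $\pi_i>0$. Let $E_p$ be the execution in which everyone follows the protocol, and let $\omega_i$ be the barycentric coordinates of its output.

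The same execution occurs when $G_i$ is corrupt but behaves correctly. Hence the output lies in $\operatorname{conv}(\{p\}\cup\{v_j:j\ne i\})$, which implies $\omega_i/\pi_i\le\omega_j/\pi_j$ for all $j$. This holds for every $i$, so the output is $p$.

Now regard $G_*$ as corrupt. The honest inputs do not depend on $p$, so there are only finitely many possibilities for the record of messages between honest parties. Choose $p\ne p'$ with the same record. Let $G_*$ send one honest party its messages from $E_p$, and send the other honest parties their messages from $E_{p'}$. By induction on the rounds, the first party has its view from $E_p$ and the others have their views from $E_{p'}$. They disagree. ∎

## 4 The Sign Agreement Protocol

At optimal resilience the valid output may be unique. Take four parties at the corners of a convex quadrilateral, with $t=1$. If all behave correctly, they must output the exact crossing point of the diagonals. An approximation will not do.

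The example also shows what can be saved, because the output is determined by a few inputs. The difficulty for large $n$ is to find out which ones. Our protocol has four steps.

1. **Disperse.** Each party spreads its input among the others using an error-correcting code.
2. **Learn signs.** The parties determine the signs of a fixed family of polynomials in the dispersed inputs.
3. **Select.** From these signs, each party computes the same list of $d(d+1)$ inputs.
4. **Open.** These inputs are revealed, and each party computes the output from them.

Our main result is:

**Theorem 4.1.** *Fix $d\ge1$ and let $t<n/\max(3,d+1)$. There is a deterministic error-free protocol for convex agreement in $\mathbb Q^d$ that takes $O(t+1)$ rounds and sends $O\big(n(L+t^{C})\big)$ bits, where $C=O(d^2)$.*

The first two steps are covered by the next theorem. Write $\|P\|$ for the sum of the absolute values of the coefficients of a polynomial $P$.

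**Theorem 4.2 (Sign agreement).** *Fix positive integers $d,D,c$. There is a constant $C=O(c)$ such that the following holds for $t<n/3$ and $L\ge(2n)^C$. Let each party hold a vector $x_i\in\mathbb Z^{d+1}$ of length at most $L$. Let $P_1,\dots,P_M$ be public integer polynomials in $(d+1)n$ variables, of degree at most $D$, with $M\le (2n)^c$ and $\|P_j\|\le(2n)^c$.*

*A deterministic error-free protocol with $O(nL)$ bits and $O(n)$ rounds fixes vectors $\hat x_1,\dots,\hat x_n\in\mathbb Q^{d+1}$ such that:*

1. *$\hat x_i=x_i$ for every honest $i$;*
2. *every honest party learns the sign, in $\{-,0,+\}$, of every $P_j(\hat x_1,\dots,\hat x_n)$;*
3. *any $\hat x_i$ can afterwards be delivered to any receiver in one round with $O(L)$ bits.*

The obstacle to computing a sign is cancellation. A short window of digits of $P_j(\hat x)$ is cheap to read. Certifying that this window contains the *leading* digit costs us $O(L)$ bits, which we can afford only $O(n)$ times.

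We therefore keep the set of all possible vectors of leading positions. In each iteration we inspect the popular positions of every polynomial, guess the leading positions, and test all the guesses by estimating one weighted sum of squares. If the test passes, all signs are known. If it fails, some polynomial has its leading digit in an unpopular position, and the set of candidates shrinks by a factor $L^{1/4}$. There are only $L^{O(n)}$ candidates at the start, so $O(n)$ iterations suffice.

## 5 Coding Tools

In Sections 5 and 6 we assume the hypotheses of Theorem 4.2. Set
$$k=1+\Big\lfloor \frac n{18D}\Big\rfloor,\qquad b=n^2+\lceil\log_2L\rceil,\qquad B=2^{bk}.$$
For $C\ge4c+4$ we have
$$k=\Theta(n),\quad 2D(k-1)\le n/9,\quad k\le n-2t,\quad L\ge(2M)^4,\quad B\ge32M. \tag{5.1}$$
Several costs below have the form $O\big((Mn)^{a}\sqrt L\log L\big)$ with an absolute exponent $a$. We take $C=O(c)$ large enough that all of them are $O(L)$, and call them *negligible*.

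### 5.1 Sharings

**Definition 5.1.** A *sharing* of an integer $z$ is a polynomial $Z(T,U)=\sum_mZ_m(T)U^m\in\mathbb Z[T,U]$ such that
$$z=Z(2^b,B),\qquad \deg_TZ\le n/9,\qquad \deg_UZ=O\Big(\frac L{nb}\Big),\qquad \|Z\|\le2^{O(b)},$$
and each honest party $i$ knows $Z(i,U)$. The integers $z_m=Z_m(2^b)$ are its *digits*.

We will share inputs, polynomials in inputs, and weighted sums of squares of such polynomials. The implicit constants are fixed once so as to cover these three kinds.

Thus $z=\sum_mz_mB^m$. The digits may be negative or exceed $B$, but
$$|z_m|\le\|Z\|\,2^{bn/9}\le B^g$$
for a constant integer $g$. Each value $Z_m(i)$ has $O(b)$ bits.

Suppose every honest $i$ sends a receiver the value $W(i)$ of a polynomial $W$ of degree at most $n/9$. Then $W$ is the only such polynomial that matches at least $n-t$ received values, because two of them would agree at $n-2t>n/3$ points. So the receiver can *decode* $W$. In particular:

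- one digit can be *opened* to everyone with $O(n^2b)$ bits;
- the whole of $z$ can be delivered to one receiver with $O(L)$ bits.

Each takes one round, and the result does not depend on what the corrupt parties send.

**Lemma 5.2 (Dispersal).** *Let a dealer hold an integer $x$ with $|x|<2^L$. With $O(L)$ bits and $O(t+1)$ rounds, the parties obtain a sharing of some integer $y$, of degree less than $k$ in $T$. If the dealer is honest, then $y=n!\,x$.*

The proof is in Appendix A.1.

### 5.2 Probes

A constant number of digits determine the carry into a position.

**Lemma 5.3 (Window).** *Given a sharing of $z$ and an integer $h\ge0$, the parties can compute, in one round and with $O(n^2b)$ bits, an integer $c_h$ and a rational $\theta_h$ such that*
$$r_h:=\sum_{m<h}z_mB^m-c_hB^h$$
*satisfies $|r_h/B^h-\theta_h|\le B^{-3}$ and $|r_h|\le\frac23B^h$. If $|z|<B^h/3$, then $r_h=z$.*

*Proof.* Open the digits with $\max(0,h-g-3)\le m<h$, and let $\rho$ be the sum of $z_mB^{m-h}$ over them. Let $c_h=\lfloor\rho+\frac12\rfloor$ and $\theta_h=\rho-c_h$. The remaining digits contribute at most $2B^{-4}\le B^{-3}$ in absolute value to $r_h/B^h$. Since $|\theta_h|\le\frac12$, both inequalities follow. Finally, $z-r_h$ is a multiple of $B^h$, and it is smaller than $B^h$ in absolute value when $|z|<B^h/3$. ∎

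The *level* $\lambda(z)$ of an integer is the least $u\ge0$ with $|z|<B^u$. To *probe $z$ at $u\ge0$* is to compute $\theta_{u+1}$. The probe *fires* if $|\theta_{u+1}|\ge B^{-2}/2$.

**Lemma 5.4 (Probe).** *(a) If $\lambda(z)=u\ge1$, the probe at $u$ fires. (b) If the probe at $u$ fires and $|z|<B^{u+1}/3$, then $z$ has the sign of $\theta_{u+1}$.*

*Proof.* In both cases $r_{u+1}=z$, so $\theta_{u+1}$ is within $B^{-3}<B^{-2}/2$ of $z/B^{u+1}$. This proves (b). In (a) we also have $|z|/B^{u+1}\ge B^{-2}$. ∎

### 5.3 Scans

The next lemma finds the leading digit of one number. The parties divide the work of checking that the higher positions cancel, which saves a factor $n$ over opening every digit.

**Lemma 5.5 (Scan).** *Suppose the parties hold a sharing of $z$ and know integers $0\le h'<h$ with $|z|<B^h/3$. With $O(1)$ rounds and $O\big((h-h')nb+n^4b\big)$ bits, all honest parties obtain the same answer, which is one of the following:*

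- *"small", in which case $|z|\le\frac23B^{h'}$;*
- *an integer $\tilde z\ne0$ with $\frac13\le z/\tilde z\le\frac53$.*

*Proof.* Let $w=\lceil(h-h')/(kn)\rceil$ and $h_a=h'+aw$ for $0\le a\le kn$.

*Step 1: compute the carries.* Compute every $c_{h_a}$ by Lemma 5.3, using $O(n^4b)$ bits. For $0\le a<kn$, define the integer
$$V_a=c_{h_a}-c_{h_{a+1}}B^w+\sum_{0\le m<w}z_{h_a+m}B^m.$$
Then $r_{h_{a+1}}-r_{h_a}=B^{h_a}V_a$, and $r_{h_{kn}}=z$. If every $V_a$ vanishes, then $z=r_{h'}$ and the answer is "small". Otherwise let $a$ be the largest index with $V_a\ne0$, and put $\tilde z=B^{h_a}V_a$. Then
$$|z-\tilde z|=|r_{h_a}|\le\tfrac23B^{h_a}\le\tfrac23|\tilde z|.$$
It remains to find $a$ and $V_a$.

*Step 2: encode the $V_a$.* For $0\le\gamma<n$, let $\Phi_\gamma(Y)=\sum_{0\le e<k}V_{\gamma k+e}Y^e$. For every $\gamma$ and every $0\le m<w$, party $i$ sends party $j$ the value at $T=i$ of
$$\sum_{0\le e<k}j^e\,Z_{h_{\gamma k+e}+m}(T).$$
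Party $j$ decodes these polynomials and evaluates them at $2^b$. Together with the carries, this gives it $\Phi_\gamma(j)$ for every $\gamma$. The step sends $n^3w$ numbers of $O(b)$ bits.

*Step 3: test for zero.* Each party $j$ tells everyone, for every $\gamma$, whether $\Phi_\gamma(j)\ne0$. If $\Phi_\gamma=0$, at most $t$ parties report a nonzero value. Otherwise at least $n-t-(k-1)>t$ honest parties do. So every honest party learns exactly which $\Phi_\gamma$ are nonzero.

*Step 4: open one group.* If some $\Phi_\gamma$ is nonzero, take the largest such $\gamma$ and open the $kw$ digits on which it depends. This reveals $a$ and $V_a$.

Steps 2 to 4 cost $O(n^3wb)=O\big((h-h')nb+n^3b\big)$ bits. ∎

A *full scan* takes $h'=0$ and a sufficiently large $h=O(L/(nb))$. It costs $O(L)$ bits, and "small" then means $z=0$.

## 6 Searching for the Levels

We use the following form of Warren's bound [PR93; Mat02, Section 6.2].

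**Theorem 6.1.** *A list of $m$ real polynomials of degree at most $\delta$ in $N$ variables has at most $\big(O(\delta(1+m/N))\big)^N$ sign patterns in $\{-,0,+\}^m$.*

*Proof of Theorem 4.2.* Apply Lemma 5.2 in parallel to all $N=(d+1)n$ input coordinates. This costs $O(nL)$ bits and gives sharings of the entries of a vector $y\in\mathbb Z^N$. Put $\hat x=y/n!$. Claims 1 and 3 follow.

The polynomial $P_j^*(X)=(n!)^DP_j(X/n!)$ has integer coefficients and norm $2^{O(b)}$. It suffices to find the signs of the integers $\zeta_j=P_j^*(y)$. Substituting the input sharings into $P_j^*$ gives a sharing $Z^{(j)}$ of $\zeta_j$, of degree at most $D(k-1)$ in $T$. Here the norm bound holds because $\|\cdot\|$ is submultiplicative. Each party computes its part of $Z^{(j)}$ without communication.

Fix a public $H=O(L/(nb))$ such that all entries of $y$ and all $\zeta_j$ have level at most $H$. Let $\lambda_j=\lambda(\zeta_j)$.

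*The candidates.* Let $K$ initially consist of all vectors in $\{0,\dots,H\}^M$ of the form $\big(\lambda(P_j^*(y'))\big)_j$, where $y'\in\mathbb Z^N$ and $\|y'\|_\infty<B^H$. It contains the true vector $(\lambda_j)_j$. Each candidate is determined by the signs of the $M(H+1)$ polynomials $(P_j^*)^2-B^{2u}$ with $0\le u\le H$. By Theorem 6.1,
$$|K|\le L^{O(n)}. \tag{6.1}$$

*One iteration.* Call $u$ *popular for $j$* if at least $|K|/\sqrt L$ vectors $v\in K$ have $v_j=u$. Each $j$ has at most $\sqrt L$ popular values. Probe $\zeta_j$ at all of them, in parallel. Let $u_j$ be the largest one at which the probe fires, or $u_j=-1$ if none fires. Define
$$S=\sum_{j=1}^M\big(\zeta_jB^{-u_j}\big)^2.$$
By (5.1), the polynomial $\sum_jU^{2(H-u_j)}\big(Z^{(j)}\big)^2$ is a sharing of the integer $B^{2H}S$, and each party computes its part locally. A full scan shows either that $S=0$ or gives $\tilde S>0$ with $\tilde S/3\le S\le5\tilde S/3$.

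*Case 1: $S=0$ or $\tilde S\le3M$.* Then $S\le5M$, so for every $j$,
$$|\zeta_j|\le\sqrt{5M}\,B^{u_j}<B^{u_j+1}/3.$$
If $u_j=-1$, this forces $\zeta_j=0$. Otherwise Lemma 5.4(b) gives the sign of $\zeta_j$. The parties stop.

*Case 2: $\tilde S>3M$.* Then $S>M$, so $|\zeta_j|>B^{u_j}$ for some $j$. Hence
$$\mu:=\max\{\lambda_j-u_j:\zeta_j\ne0\}\ge1.$$
Let $j$ attain the maximum. The value $\lambda_j$ is not popular for $j$, since otherwise Lemma 5.4(a) would give $u_j\ge\lambda_j$.

Moreover $B^{2\mu-2}\le S\le MB^{2\mu}$. Therefore $\mu$ belongs to the publicly known set
$$A=\Big\{a\in\mathbb Z:\ \frac{\tilde S}{3M}\le B^{2a}\le\frac53B^2\tilde S\Big\}.$$
The two bounds have ratio $5MB^2<B^4$, so $|A|\le2$. The parties replace $K$ by
$$K'=\{v\in K:\text{ for some }j,\ v_j\text{ is not popular for }j\text{ and }v_j-u_j\in A\}.$$
The true vector lies in $K'$. There are at most $2M$ admissible pairs $(j,v_j)$, and each accounts for fewer than $|K|/\sqrt L$ vectors. By (5.1),
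$$|K'|\le\frac{2M}{\sqrt L}|K|\le L^{-1/4}|K|.$$

*Total cost.* Probes and scans give all honest parties the same answers, so they hold the same $K$ throughout. It never becomes empty, and by (6.1) Case 2 occurs $O(n)$ times. An iteration takes $O(1)$ rounds. Its probes cost $O(M\sqrt L\,n^2b)$ bits, which is negligible, and its scan costs $O(L)$ bits. ∎

## 7 Analysis of the Protocol

We now choose the polynomials. Write $\hat x_i=(\hat q_i,\hat a_i)$. Let $I=\{i:\hat q_i>0\}$, and put $\hat p_i=\hat a_i/\hat q_i$ for $i\in I$. Assuming $|I|\ge dt+1$, define the *safe area* as in [VG13, MH13]:
$$s=\max(|I|-t,\ dt+1),\qquad \Gamma=\bigcap_{J\subseteq I,\ |J|=s}\operatorname{conv}(J),$$
where $\operatorname{conv}(J)$ is the hull of the points $\hat p_i$ with $i\in J$.

A *simplex* is a tuple $\sigma\in I^{d+1}$, with repetitions allowed. For a tuple $\tau=(\sigma_1,\dots,\sigma_d)$ of simplices, let $o_\tau$ be the lexicographically smallest point of $\bigcap_e\operatorname{conv}(\sigma_e)$, if this set is nonempty. Let $\nu_{\tau,\sigma}$ be the point of $\operatorname{conv}(\sigma)$ nearest to $o_\tau$.

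**Lemma 7.1.** *(a) Some $o_\tau$ lies in $\Gamma$. (b) A point $o_\tau$ lies in $\Gamma$ if and only if, for every simplex $\sigma$, fewer than $s$ indices $i\in I$ satisfy*
$$\langle\hat p_i-o_\tau,\ \nu_{\tau,\sigma}-o_\tau\rangle>0. \tag{7.1}$$

*Proof.* (a) This is a standard argument; compare [Mat02, Section 8.1]. Each set $J$ has more than $dt$ elements and misses at most $t$ elements of $I$. So any $d+1$ of these sets share an index, and $\Gamma\ne\emptyset$ by Helly's theorem.

Let $o$ be the lexicographic minimum of $\Gamma$. The points lexicographically smaller than $o$ form a convex set disjoint from $\Gamma$. By Helly's theorem again, this set is disjoint from the intersection of some $d$ hulls $\operatorname{conv}(J_1),\dots,\operatorname{conv}(J_d)$. By Carathéodory's theorem, each $J_e$ contains a simplex $\sigma_e$ with $o\in\operatorname{conv}(\sigma_e)$. For this tuple, $o_\tau=o$.

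(b) If $s$ indices satisfy (7.1), their hull misses $o_\tau$, so $o_\tau\notin\Gamma$. Conversely, suppose $o_\tau\notin\operatorname{conv}(J)$ with $|J|=s$. The point $\nu$ of $\operatorname{conv}(J)$ nearest to $o_\tau$ lies in the hull of a simplex $\sigma$ from $J$, so $\nu=\nu_{\tau,\sigma}$. Every $i\in J$ satisfies $\langle\hat p_i-o_\tau,\nu-o_\tau\rangle\ge|\nu-o_\tau|^2>0$. ∎

The next lemma lets some honest parties abstain, which we will need in Section 8.

**Lemma 7.2.** *Let $t<n/3$ and $L\ge(2n)^C$ for a suitable $C=O(d^2)$. Suppose each honest party disperses either its input, of length at most $L$, or the zero vector, and at least $dt+1$ of them disperse their inputs. With $O(nL)$ bits and $O(n)$ rounds, all honest parties find the same $\tau$ such that $o_\tau$ lies in the hull of the honest inputs.*

*Proof.* Consider the statements "$o_\tau$ exists" and "$o_\tau$ exists and (7.1) holds". Each is a first-order statement over the reals about at most $(d+1)^2+1$ of the vectors $\hat x_i$. By quantifier elimination [Tar51], each is equivalent to a Boolean combination of sign conditions on finitely many integer polynomials, which depend only on $d$.

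Instantiate these polynomials on all tuples of indices, and add the polynomials $q_i$. This gives $O(n^{(d+1)^2+1})$ polynomials of bounded degree and norm. Apply Theorem 4.2 with $c=(d+1)^2+2$. Its size hypotheses hold once $n$ exceeds a constant depending on $d$. For smaller $n$, broadcasting all the vectors already meets the claimed bounds.

The signs determine $I$ and the truth of all these statements. By Lemma 7.1, every honest party can find the first $\tau$ with $o_\tau\in\Gamma$. The set $I$ contains at least $\max(|I|-t,dt+1)=s$ honest indices, and $\hat p_i=p_i$ for each of them. Hence $\Gamma$ lies in the honest hull. ∎

*Proof of Theorem 4.1.* Let the first $n'=\max(3,d+1)t+1$ parties form a committee, and let $\bar L=\max(L,(2n')^C)=O(L+t^C)$. The committee has at least $n'-t\ge dt+1$ honest members. It runs Lemma 7.2 with length bound $\bar L$, using $O(n'\bar L)$ bits and $O(t+1)$ rounds.

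The members send $\tau$ to all $n$ parties, who take the majority. They also deliver to every party the at most $d(d+1)$ vectors named by $\tau$, using $O(\bar L)$ bits per receiver. Everyone outputs $o_\tau$. ∎

## 8 Unknown Lengths and Asynchrony

Suppose now that $L$, the largest honest length, is not known to the parties.

**Lemma 8.1.** *For $t<n/3$, the parties can agree on an integer $L'\le L$ that is exceeded by at most $t$ honest lengths, using $O(t+1)$ rounds and $\mathrm{poly}(n)\log(2L)$ bits.*

The proof is in Appendix A.2. Estimating the length first, at the price of some resilience, is the approach of [DGP26]. By Proposition 3.1, the price paid below is unavoidable.

**Theorem 8.2.** *For $t<n/(d+2)$, the bounds of Theorem 4.1 hold without knowledge of $L$.*

*Proof.* Take a committee of $n'=(d+2)t+1$ parties and apply Lemma 8.1 within it. Members whose inputs are longer than $L'$ disperse zero. At least $n'-2t=dt+1$ honest members disperse their inputs, so Lemma 7.2 applies with length bound $\max(L',(2n')^C)$. Finish as in Theorem 4.1, sending $L'$ along with $\tau$. ∎

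After dispersal our protocol uses only error correction, so it also adapts to networks with arbitrary finite delays. There, exact agreement requires randomization, and convex agreement requires $t<n/(d+2)$ [MH13, VG13, CGWW24].

**Theorem 8.3.** *Let $d\ge2$ and $t<n/(d+2)$, and let $L$ be known. In an asynchronous network with private channels, there is a randomized protocol for convex agreement that is always correct, terminates with probability one, and sends $O(nL+n^{O(d^2)})$ bits in expectation.*

The proof is in Appendix A.3.

## 9 Computation

Maintaining the set $K$ of Section 6 takes exponential time. If more rounds are allowed, we can avoid it by scanning a sum of squares from the top down and removing each term as it becomes visible.

**Theorem 9.1.** *The communication and resilience of Theorem 4.1 can be achieved with $\mathrm{poly}(t+1)$ rounds and local computation polynomial in $n$ and $L$.*

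*Proof.* Replace the search of Section 6 by the following procedure. Keep a set $J$ of unresolved indices and an integer $h\geq 1$ with
$$S_J:=\sum_{j\in J}\zeta_j^2<B^h/3.$$
Initially $J=\{1,\dots,M\}$ and $h=H'=O(L/(nb))$. While $J\ne\emptyset$, scan $S_J$ with $h'=\max(0,h-\lceil H'/M\rceil-1)$.

Suppose the answer is "small". If $h'=0$, all remaining $\zeta_j$ vanish and we stop. Otherwise set $h=h'+1$. This preserves the invariant and happens at most $M$ times.

Suppose instead that the answer is an estimate $\tilde S\ge1$. Let $u\ge1$ be the least integer with $B^{2u}>2\tilde S$. Every $j\in J$ has $\lambda_j\le u$. The largest term satisfies
$$\zeta_j^2\ge\frac{\tilde S}{3M}\ge\frac{B^{2u-2}}{6M}\ge B^{2u-4},$$
so its level is at least $\max(1,u-1)$. Probe each remaining $\zeta_j$ at $u$. If this probe does not fire, then $\lambda_j\le u-1$, and we probe at $u-1$. By Lemma 5.4, each probe that fires gives the correct sign, and at least one fires. Remove the resolved indices from $J$. This also happens at most $M$ times.

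There are $O(M)$ iterations of $O(1)$ rounds each. Their total cost is $O(H'nb+M^2n^4b)=O(L)$ bits.

All local steps take polynomial time. They consist of polynomial arithmetic, Reed–Solomon decoding over $\mathbb Q$, the enumeration of polynomially many tuples in Lemma 7.2, and linear programs of constant size for $o_\tau$. The lists used in dispersal are treated at the end of Appendix A.1. ∎

## A Deferred Proofs

### A.1 Proof of Lemma 5.2

The dealer writes $|x|$ in base $2^b$, gives each digit the sign of $x$, and cuts the digits into $\lceil L/(bk^2)\rceil$ *blocks* of $k^2$ digits. This yields polynomials $F_m(T,U)$, of degree less than $k$ in each variable, with
$$x=\sum_mF_m(2^b,B)\,B^{km}.$$
We write $F=(F_m)_m$ and evaluate such tuples componentwise.

*The protocol.*

1. The dealer sends party $j$ the column $G_j(T)=F(T,j)$. Its coefficients must be integers of absolute value at most $2^{2b}$, as they are for an honest dealer.
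2. Party $j$ sends party $i$ the vector $y_{ij}=G_j(i)$.
3. Party $i$ lists all tuples $f(U)$ of rational polynomials of degree less than $k$ such that $f(j)=y_{ij}$ for at least $n-2t$ indices $j$. It broadcasts a set of block numbers. For each pair of listed tuples, the set includes a block in which they differ. For each listed $f$ and each $j$ with $f(j)\ne y_{ij}$, it includes a block in which these two vectors differ.
4. For each block number $m$ requested by anyone, the dealer broadcasts one polynomial $\tilde F_m$ in the format of $F_m$. An honest dealer uses $F_m$.
5. Party $i$ discards each listed $f$ with $f_m\ne\tilde F_m(i,U)$ for some requested $m$. At most one tuple survives; call it $f_i$. The party broadcasts "OK" if $f_i$ exists and $G_{i,m}=\tilde F_m(T,i)$ for every requested $m$.

If fewer than $n-t$ parties say "OK", everyone uses the zero sharing. Otherwise party $i$ takes $n!\sum_mf_{i,m}(U)U^{km}$ as its part of the sharing.

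*Cost.* Two distinct tuples agree at no more than $k-1\le n/18$ points. Four listed tuples would therefore cover more than $4n/3-6n/18=n$ indices. So a list has at most three members, and each party requests at most $3n+3$ blocks. The three broadcast phases thus have negligible cost. Steps 1 and 2 send $O(n^2)$ numbers of $O(b)$ bits per block, which is $O(L)$ bits in total.

*Honest dealer.* The row $F(i,U)$ is listed by each honest $i$ and survives. All honest parties say "OK", and they obtain a sharing of $n!\,x$.

*Arbitrary dealer.* Suppose at least $n-t$ parties say "OK". Let $Q$ be the set of honest ones, so $|Q|\ge n-2t\ge k$. We claim that
$$f_i(j)=G_j(i)\qquad\text{for all }i,j\in Q. \tag{A.1}$$
Otherwise $i$ requested a block $m$ in which the two sides differ, although both equal $\tilde F_m(i,j)$ there.

Choose $Q_0\subseteq Q$ of size $k$, with Lagrange polynomials $\ell_j$, and now define
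$$F(T,U)=\sum_{j\in Q_0}G_j(T)\,\ell_j(U).$$
By (A.1), $f_i=F(i,U)$ for every $i\in Q$. Applying (A.1) again gives $G_j=F(T,j)$ for every $j\in Q$. Each $\tilde F_m$ agrees with $F_m$ on $k$ columns, so $\tilde F_m=F_m$.

Let $i$ be any honest party, in $Q$ or not. The row $F(i,U)$ matches $y_{ij}$ for all $j\in Q$, so it is listed, and it survives Step 5. Hence $f_i=F(i,U)$, and all honest parties hold their parts of
$$Z=n!\sum_mF_m(T,U)\,U^{km}.$$
The denominator of $\ell_j$ divides $(j-1)!\,(n-j)!$, so $Z$ has integer coefficients. Also $\|\ell_j\|\le(n+1)^k$, and there are at most $L\le2^b$ blocks, so $\|Z\|\le2^{O(b)}$. Finally $\deg_TZ<k$ and $\deg_UZ\le L/(bk)+k=O(L/(nb))$. ∎

*Computing the lists.* The Guruswami–Sudan algorithm [GS99] finds all polynomials of degree less than $k$ that agree with more than $\sqrt{n(k-1)}$ of $n$ given values. Over $\mathbb Q$ it runs in polynomial time using polynomial factorization [Kal85]. It applies here because $n-2t>n/3$. Process the blocks in order, and keep the tuples of initial blocks that match at least $n-2t$ senders. By the counting argument above, there are never more than three.

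### A.2 Proof of Lemma 8.1

Each party sends its length to everyone. Let $a_i$ be the $(t+1)$-st largest value that party $i$ receives. For honest $i$ we have $a_i\le L$, and at most $t$ honest lengths exceed $a_i$.

Next each party sends $a_i$ to everyone. Let $\alpha_i$ and $\beta_i$ be the $(t+1)$-st and $(2t+1)$-st largest values that $i$ receives. Let $a_{\min}$ be the smallest honest $a_i$, and let $a^*$ be the $(t+1)$-st largest honest $a_i$. For all honest $i$ and $j$,
$$a_{\min}\le\beta_i\le a^*\le\alpha_j\le L.$$

Each party $i$ now sends $\beta_i$ to everyone, and a receiver $j$ replaces any value above $\alpha_j$ by zero. For each sender, the parties run multivalued Byzantine agreement on the values they hold. The protocol of [TC84] does this with two extra rounds and one binary agreement, and the only long values sent by honest parties are honest inputs to it. These are at most $L$, which gives the claimed cost.

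For an honest sender $i$, the agreed value is $\beta_i$. Let $L'$ be the $(t+1)$-st largest of the $n$ agreed values. It lies between two honest values $\beta_i$, so $a_{\min}\le L'\le L$. ∎

### A.3 Proof of Theorem 8.3

Replace $L$ by $\max(L,(2n)^C)$. Since $t<n/4$, we have $k\le n-3t$. We use two standard primitives.

- *Reliable broadcast* [Bra87] has polynomial cost. An honest sender's message is eventually delivered to all honest parties. If one honest party delivers a message from any sender, all eventually deliver that same message.
- *Agreement on a common subset* [BKR94], with the binary agreement of [ADH08], terminates almost surely with polynomial expected cost. Suppose each honest dealer eventually becomes complete for all honest parties, and a dealer complete for one honest party eventually becomes complete for all. Then the honest parties output a common set of at least $n-t$ dealers, each complete for some honest party.

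*Dispersal.* We follow [BCG93]. The dealer sends party $j$ both $G_j=F(T,j)$ and $f_j=F(j,U)$, with the same coefficient bound as before. Party $j$ sends $G_j(i)$ to $i$. If this equals $f_i(j)$, party $i$ reliably broadcasts the pair $(i,j)$. An instance is complete for a party once it sees a set $R$ of $n-t$ parties for which all pairs in $R\times R$ have been delivered. A dealer is complete when all its $d+1$ instances are.

The honest members of $R$ satisfy (A.1), so they determine a tuple $F$ with the bounds proved in Appendix A.1. Two such sets share at least $n-3t\ge k$ honest members, so they determine the same $F$. For an honest dealer it is the dealer's tuple.

To recover its row, party $i$ waits for a tuple of degree less than $k$ that matches at least $n-2t$ values from members of $R$. The row $F(i,U)$ eventually does so. Any such tuple matches at least $k$ honest values, and so equals this row.

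The parties agree on a common subset of dealers and use the zero sharing for all others. At least $n-2t\ge dt+1$ honest inputs are included, as Lemma 7.2 requires.

*The remaining steps.* To decode, a party waits until a polynomial of degree at most $n/9$ matches $n-t$ values. The correct polynomial eventually does so, and no other can.

In Step 3 of a scan, a party waits for $n-t$ reports and declares $\Phi_\gamma\ne0$ if more than $t$ of them say so. For a zero polynomial, at most $t$ do. For a nonzero one, at least $n-2t-(k-1)>t$ do.

Thus every probe and scan returns the same answer as in the synchronous protocol, at the same cost. The parties find $\tau$ as in Lemma 7.2, open the vectors it names, and output $o_\tau$. ∎
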